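\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newenvironment{proof}{\noindent{\sc Proof.} \rm}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\begin{center}
{\Large\bf Refined Tail Equivalence for the $M^X/G/1$ Retrial Queue\\[2pt]
beyond Subexponential Tails}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The stationary numbers of customers in the $M^X/G/1$ retrial queue and in the corresponding standard queue are known to be tail equivalent under a subexponentiality assumption. Liu, Min and Zhao determined the asymptotic behaviour of the difference between the two tails, assuming regular variation and the ultimate monotonicity of the queue length probabilities. In this paper, we give necessary and sufficient conditions for the equivalence, and for its refinement, for arbitrary service time and batch size distributions. Our main result applies as soon as one of these distributions has a tail bounded below by $\exp(-Ct/\log t)$. The conditions then reduce to the requirement that a single batch be negligible, which is automatic for light-tailed and for long-tailed batch sizes. No regularity of the service time is needed, and the threshold $t/\log t$ is sharp. We also give an explicit formula for the difference in the strong subexponential case, and prove that the monotonicity assumed by Liu, Min and Zhao always holds in their setting.
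\end{abstract}

\section{Introduction}\label{sec:1}

The stationary queue length of a retrial queue is usually known only through its generating function (GF), from which small probabilities are hard to read off. A useful way around this difficulty is to compare the retrial queue with the standard queue having the same input, about which much more is known. Two questions then arise. When do the two queue lengths have asymptotically equal tails? When they do, how large is the error made by replacing one with the other?

We study these questions for the $M^X/G/1$ retrial queue; see Falin and Templeton~\cite{FT} for background. Let $L_\mu$ be the stationary number of customers in the system when the retrial rate is $\mu$, and let $L_\infty$ be the same quantity for the standard queue. In the light-tailed setting of Kim, Kim and Ko~\cite{KKK}, retrials change the tail by a power factor. For heavy tails one expects the equivalence
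\begin{equation}\label{eq:equiv}
P\{L_\mu>j\}\sim P\{L_\infty>j\},\qquad j\to\infty .
\end{equation}
Shang, Liu and Li~\cite{SLL} proved (\ref{eq:equiv}) for single arrivals when $L_\infty$ is subexponential. Yamamuro~\cite{Yam} allowed light-tailed batches. Masuyama~\cite{Mas} treated the $BMAP/GI/1$ model without requiring light-tailed batches; for the $M^X/G/1$ model his assumption says that the number of arrivals during a service has a subexponential equilibrium distribution.

The work closest to ours is Liu, Min and Zhao~\cite{LMZ}. They assume that the service time $B$ and the batch size $X$ have regularly varying tails, the heavier of which is of order $t^{-\alpha}L(t)$ with $\alpha>1$. Their main theorem (Theorem~6.1 in \cite{LMZ}) gives (\ref{eq:equiv}) and, provided that $P\{L_\infty=j\}$ is ultimately decreasing, the refinement
\begin{equation}\label{eq:LMZ}
P\{L_\mu>j\}-P\{L_\infty>j\}\sim c\,j^{-\alpha}L(j)
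\end{equation}
with an explicit constant $c$. They verify the monotonicity for two Pareto examples. Liu and Zhao~\cite{LZ} obtained a two-term expansion of $P\{L_\mu>j\}$ for single arrivals under a condition of second order regular variation type. Local asymptotics for queues without retrials can be found in Kimura, Masuyama and Takahashi~\cite{KMT}, and second order results for compound and infinitely divisible distributions in Lin~\cite{Lin} and Watanabe~\cite{Wat}.

All these heavy-tailed results assume some form of subexponentiality, so that a long queue is caused by a single large jump. We show that the comparison between $L_\mu$ and $L_\infty$ does not depend on this. For single arrivals, our main theorem says that the lower bound
\[
P\{B>t\}\ge \exp(-Ct/\log t)\quad\mbox{for all large }t,
\]
with no other assumption on the stable queue, implies (\ref{eq:equiv}), the local equivalence $P\{L_\mu=j\}\sim P\{L_\infty=j\}$, and the refinement
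\[
P\{L_\mu>j\}-P\{L_\infty>j\}\sim\frac{\lambda}{\mu(1-\rho)}\sum_{i=1}^\infty\frac{P\{L_\infty=i\}}{i}\,P\{j-i<L_\infty\le j\}.
\]
Here $\lambda$ is the arrival rate and $\rho$ is the load. Under regular variation the last formula becomes (\ref{eq:LMZ}).

For batch arrivals, the same lower bound may be imposed on either $B$ or $X$. Each of the three properties then holds if and only if (iff) a single batch is negligible on the corresponding scale (Theorem~\ref{th:main}). The lower bound is sharp: if $C$ is replaced by any function tending to infinity, all three properties can fail, even for single arrivals (Theorem~\ref{th:sharp}). The main theorem is derived from a necessary and sufficient criterion that is valid for every stable $M^X/G/1$ retrial queue (Theorem~\ref{th:criterion}). In addition, we extend the explicit formula (\ref{eq:LMZ}) to the strong subexponential class, which covers lognormal and heavy-tailed Weibull service times (Theorem~\ref{th:explicit}), and we prove that the monotonicity condition of \cite{LMZ} follows from the other assumptions made there (Theorem~\ref{th:mono}).

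Section~\ref{sec:2} describes the model and the three properties, and Section~\ref{sec:3} expresses them through a renewal sequence. Section~\ref{sec:4} characterizes the long-tail property of the sequences involved. The key estimate is proved in Section~\ref{sec:5}, and the main theorem in Section~\ref{sec:6}. Explicit formulas are derived in Section~\ref{sec:7}. Section~\ref{sec:8} discusses sharpness and monotonicity. Appendix~\ref{app} collects the facts on subexponential sequences that we use.

\section{Preliminaries}\label{sec:2}

Batches arrive at a single server according to a Poisson process with rate $\lambda$. The batch size $X\ge1$ has mean $\chi_1$ and GF $X(z)$, and the service time $B>0$ has mean $\beta_1$. A batch that finds the server idle sends one customer into service. Every other arriving customer enters the orbit and retries, independently of the rest, at exponential intervals with rate $\mu$ until it finds the server idle. We assume throughout that $\rho=\lambda\beta_1\chi_1<1$.

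Let $Y(t)$ be the number of customers arriving in $(0,t]$. Let $A=Y(B)$ be the number arriving during a service, with GF $A(z)=Ee^{-\lambda B(1-X(z))}$. Let $D^{(0)}$ be a random variable (rv) distributed as the stationary orbit size given that the server is idle. We use the following known results (page 174 of \cite{FT}; see also Sections~2 and~6 of \cite{LMZ}): $L_\mu$ is distributed as the sum of the independent rvs $L_\infty$ and $D^{(0)}$, where
\begin{align}
Ez^{L_\infty}&=A(z)K^\circ(z),\qquad K^\circ(z)=\frac{(1-\rho)(1-z)}{A(z)-z},\label{eq:PK}\\
D^{(0)}(z)=Ez^{D^{(0)}}&=\exp\left\{-\frac\lambda\mu\int_z^1\frac{1-A(t)X(t)/t}{A(t)-t}\,dt\right\}.\label{eq:D}
\end{align}

Sequences are indexed by $\mathbb Z$, and a sequence defined only on nonnegative (or positive) integers is extended by zero. We write $b*b'$ for convolution, $\delta=b^{*0}$ for the unit mass at $0$, $|b|=\sum_jb_j$, $b(z)=\sum_jb_jz^j$ and $\nabla b_j=b_j-b_{j-1}$. The tail sequence is $\bar b_j=\sum_{i>j}b_i$ for $j\ge0$, and $\bar b_j=0$ for $j<0$. The symbols $\sim$, $o$ and $O$ refer to $j\to\infty$, unless stated otherwise. The letters $c$ and $C$ denote positive constants that may change from line to line, and $b\asymp b'$ means $cb_j\le b'_j\le Cb_j$ for all $j$.

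An ultimately positive sequence $b$ is \emph{long-tailed} if $b_{j+1}\sim b_j$, and a rv is long-tailed if its tail is. A rv is \emph{light-tailed} if it has a finite exponential moment, and \emph{heavy-tailed} otherwise.

Denote by $a$, $x$, $\ell$ and $d$ the probability mass functions of $A$, $X$, $L_\infty$ and $D^{(0)}$. Put
\begin{equation}\label{eq:nu}
\nu_i=\frac{\lambda}{\mu(1-\rho)}\cdot\frac{(\ell*\bar x)_i}{i}\quad(i\ge1),\qquad
\psi=\sum_{i\ge1}i\nu_i=\frac{\lambda(\rho+\chi_1-1)}{\mu(1-\rho)} .
\end{equation}
For single arrivals, $\ell*\bar x=\ell$. For $j\in\mathbb Z$ define
\[
y^{(1)}_j=P\{L_\infty>j\},\qquad
y^{(2)}_j=\sum_{i\ge1}\nu_iP\{j-i<L_\infty\le j\},\qquad
y^{(3)}_j=P\{L_\infty=j\}.
\]
Apart from the factor $1/\mu$ in $y^{(2)}$, these sequences depend only on the standard queue. We shall compare the properties E1--E3 with the conditions C1--C3 on the batch size:
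\[
\begin{array}{ll@{\qquad\quad}ll}
\mbox{\bf E1.}&P\{L_\mu>j\}\sim y^{(1)}_j;&\mbox{\bf C1.}&P\{X>j\}=o(y^{(1)}_j);\\[4pt]
\mbox{\bf E2.}&P\{L_\mu>j\}-P\{L_\infty>j\}\sim y^{(2)}_j;&\mbox{\bf C2.}&P\{X=j\}=o(y^{(2)}_j);\\[4pt]
\mbox{\bf E3.}&P\{L_\mu=j\}\sim y^{(3)}_j;&\mbox{\bf C3.}&P\{X=j\}=o(y^{(3)}_j).
\end{array}
\]
The following assumption is in force only where it is mentioned.
\begin{description}
\item[H.] There is $C<\infty$ such that $P\{B>t\}+P\{X>t\}\ge\exp(-Ct/\log t)$ for all large $t$.
\end{description}

\section{Stochastic decompositions related to $L_\infty$ and $D^{(0)}$}\label{sec:3}

In this section we bring E1--E3 into a common form, by means of the following facts.

\medskip\noindent{\bf Fact A:}
Let $f_i=\bar a_i/a_0$ for $i\ge1$. This sequence is positive and nonincreasing, and $r=|f|=1-(1-\rho)/a_0<1$. Let $u=\sum_{n\ge0}f^{*n}$. Thus $u_j$ is the probability of a renewal at $j$ in a terminating renewal process, and
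\begin{equation}\label{eq:u}
u_0=1,\qquad f_j\le u_j\le1,\qquad u_iu_j\le u_{i+j},\qquad f*u\le u .
\end{equation}
Since $A(z)-z=(1-z)(1-\bar a(z))=a_0(1-z)(1-f(z))$, the function $K^\circ(z)$ is the GF of a rv $K^\circ$ with probability mass function
\begin{equation}\label{eq:k}
k=(1-\rho)\sum_{n\ge0}\bar a^{*n}=(1-r)u .
\end{equation}
Writing $A(z)=z+(A(z)-z)$ in (\ref{eq:PK}), we get
\begin{equation}\label{eq:ell}
\ell_j=(a*k)_j=k_{j-1}+(1-\rho)\nabla\delta_j .
\end{equation}
As $k_{j-1}\le k_j/u_1$, it follows that $\ell\asymp k\asymp u$. With positive probability exactly one batch arrives during a service. Hence
\begin{equation}\label{eq:xa}
x\le Ca,\qquad \bar x\le C\bar a,\qquad \bar x\le\delta+Cf .
\end{equation}

\medskip\noindent{\bf Fact B:}
The integrand in (\ref{eq:D}) equals
\[
\frac1t\left[\frac{A(t)(1-X(t))}{A(t)-t}-1\right]=\frac1t\left[\frac{\ell(t)\bar x(t)}{1-\rho}-1\right],
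\]
and $\ell_0\bar x_0=1-\rho$. Therefore $D^{(0)}$ is compound Poisson:
\begin{equation}\label{eq:CP}
D^{(0)}(z)=\exp\{\nu(z)-|\nu|\}=\exp\{-(1-z)\bar\nu(z)\},\qquad E D^{(0)}=\psi .
\end{equation}
By (\ref{eq:u}) and (\ref{eq:xa}), $u\le\bar x*u\le Cu$. Consequently,
\begin{equation}\label{eq:nuu}
\nu_i\asymp u_i/i\asymp\ell_i/i,\qquad i\ge1 .
\end{equation}

\medskip\noindent{\bf Fact C:}
For $s=1,2,3$ we have $y^{(s)}=\ell*w^{(s)}$, where
\[
w^{(1)}_j={\bf 1}\{j<0\},\qquad w^{(2)}=\bar\nu,\qquad w^{(3)}=\delta .
\]
The left side of E$s$ equals $(m^{(s)}*y^{(s)})_j$, where $m^{(1)}=m^{(3)}=d$ and $m^{(2)}(z)=\int_0^1D^{(0)}(z)^t\,dt$. This is clear for $s=1,3$. For $s=2$, the left side is $P\{L_\infty\le j<L_\infty+D^{(0)}\}=(\ell*\bar d)_j$, and (\ref{eq:CP}) gives
\[
\bar d(z)=\frac{1-e^{-(1-z)\bar\nu(z)}}{1-z}=\bar\nu(z)\,m^{(2)}(z).
\]
From now on we omit the superscript in statements that hold for each $s$. In each case $m$ is a probability distribution with a finite positive mean, and
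\begin{equation}\label{eq:m}
m=\sum_{n\ge0}\theta_n\nu^{*n},\qquad 0<\theta_n\le\frac1{n!},\qquad\sum_{n\ge0}\theta_n|\nu|^n=1 .
\end{equation}

\medskip\noindent{\bf Fact D:}
The sequence $y$ is bounded, is positive for $j\ge0$, and tends to $0$. Moreover $\nabla w=o(y)$. For $s=1,3$ this is trivial. For $s=2$ we have $|\nabla w_j|=\nu_j\le C\ell_j/j$ when $j\ge1$, whereas $y_j\ge\bar\nu_0\ell_j$.

Put $v=k*w$. Both $y$ and $v$ are convolutions of $u$ with nonnegative sequences. So (\ref{eq:u}), (\ref{eq:ell}) and (\ref{eq:xa}) give
\begin{align}
&u_iy_{j-i}\le y_j,\qquad u_iv_{j-i}\le v_j\qquad(i\ge0,\ j\in\mathbb Z),\label{eq:shift}\\
&y=a*v,\qquad y\asymp v,\qquad y_j\sim v_{j-1},\label{eq:yv}\\
&w\le Cy,\qquad \bar x*y\le Cy,\qquad x*y\le Cy .\label{eq:xy}
\end{align}
For the last bound we used $x_i\le\bar x_{i-1}$ and (\ref{eq:shift}). By (\ref{eq:shift}), $b_j=o(y_j)$ implies $b_{j-i}=o(y_j)$ for each fixed $i\ge0$.

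\medskip\noindent{\bf Fact E:}
The following decomposition is taken from Section~3 of \cite{LMZ}. Let $B^{(e)}_i$ have the density $P\{B>t\}/\beta_1$, let $X^{(de)}_i$ have the probability mass function $\bar x/\chi_1$, and let $P\{J=n\}=(1-\rho)\rho^n$ for $n\ge0$. Take all of these rvs and the process $Y$ to be independent. Since $\bar a(z)=\lambda\bar x(z)\int_0^\infty e^{-\lambda t(1-X(z))}P\{B>t\}\,dt$, formula (\ref{eq:k}) allows us to write
\begin{equation}\label{eq:KV}
K^\circ=Y(V)+\sum_{i=1}^JX^{(de)}_i,\qquad V=\sum_{i=1}^JB^{(e)}_i .
\end{equation}

\begin{lemma}\label{le:growth}
{\rm(i)} If $B$ and $X$ are both light-tailed, then $y_j=O(e^{-cj})$. Otherwise $\log u_j=o(j)$.

{\rm(ii)} Under Assumption~H there is $C_0$ such that $u_j\ge\exp(-C_0j/\log j)$ for all $j\ge2$.
\end{lemma}
\begin{proof}
(i) $A(z)$ is finite for some $z>1$ iff $B$ and $X$ are both light-tailed. In that case $f(z)<1$ for some $z>1$, so $u$, $\ell$, $\nu$ and $y$ decay geometrically. Otherwise $\limsup f_j^{1/j}=1$. By (\ref{eq:u}) and Fekete's lemma, $\lim u_j^{1/j}$ exists, and it must equal $1$.

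(ii) Let $c=\max(1,2/\lambda)$. Then $P\{Y(cj)>j\}\to1$, so $P\{B>cj\}\le2\bar a_j$ for large $j$. Also $P\{X>cj\}\le C\bar a_j$ by (\ref{eq:xa}). Now use $u_j\ge\bar a_j/a_0>0$.
\end{proof}

\section{Long-tail property for the sequences $y^{(s)}$}\label{sec:4}

Our first lemma passes to limits of ratios and identifies them as superharmonic functions. This is a classical device in ratio limit theorems; see, e.g., Kesten~\cite{Kes}.

\begin{lemma}\label{le:ratio}
Let $p$ be a probability distribution on $\{0,1,\ldots\}$ with a finite positive mean. If $\limsup_{j\to\infty}(p*y)_j/y_j\le1$, then $y$ is long-tailed.
\end{lemma}
\begin{proof}
By (\ref{eq:shift}) and (\ref{eq:yv}), $y_{j+1}\ge u_1y_j$ and $y_j\ge a_0v_j\sim a_0y_{j+1}$. Hence every sequence of values $j\to\infty$ has a subsequence along which $g(i)=\lim y_{j+i}/y_j$ exists in $(0,\infty)$ for all $i\in\mathbb Z$. Along it, $v_{j+i}/y_j\to g(i+1)$. Fatou's lemma, applied to $y=a*v$ and to the hypothesis, gives
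\[
g(i)\ge\sum_{n\ge0}a_ng(i+1-n),\qquad g(i)\ge\sum_{n\ge0}p_ng(i-n),\qquad i\in\mathbb Z .
\]
So $g$ is superharmonic for two step distributions, one with mean $1-\rho>0$ and one with a finite negative mean. A suitable mixture of the two has mean zero. The random walk with this mixed step distribution is irreducible on $\mathbb Z$, because it can take the step $+1$ and some negative step. It is recurrent by the Chung--Fuchs theorem, so its nonnegative superharmonic functions are constant (see Spitzer~\cite{Spi}). Thus $g(1)=g(0)=1$ for every such subsequence.
\end{proof}

\begin{theorem}\label{th:long}
For $s=1,2,3$, the sequence $y^{(s)}$ is long-tailed iff at least one of $B$ and $X$ is heavy-tailed and {\rm C}$s$ holds.
\end{theorem}

\subsection{Proof of necessity}

A long-tailed sequence does not decay geometrically, so $B$ or $X$ is heavy-tailed by Lemma~\ref{le:growth}. For each fixed $n$ we have $v_{j-n}\sim y_j$. Since $y=a*v$ and $|a|=1$, it follows that $\sum_{n\ge j}a_nv_{j-n}=o(y_j)$. For $s=2,3$ this sum equals $a_jv_0$, with $v_0>0$. For $s=1$ it is at least $\bar a_j$, because $v_i=1$ for $i<0$. Condition C$s$ now follows from (\ref{eq:xa}).

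\subsection{Proof of sufficiency}

We have $v_j=Ew_{j-K^\circ}$. For $t>0$, use (\ref{eq:KV}) to write $v=v'+v''$, where
\[
v'_j=E[w_{j-K^\circ};\,V\le t],\qquad v''_j=E[w_{j-K^\circ};\,V>t].
\]
Condition C$s$ will control $v'$, and the Poisson arrivals will smooth $v''$.

\medskip\noindent{\it Step 1: $\nabla(\bar x^{*n}*w)=o(y)$ for every $n\ge0$.}
The case $n=0$ is in Fact~D. Suppose that $b=\bar x^{*n}*w$ satisfies $\nabla b=o(y)$. By (\ref{eq:xy}), $b$ is bounded and $b_j\to0$. Splitting $b$ into its parts on $(-\infty,M]$ and $(M,\infty)$, we get, for $j>M\ge0$,
\[
\nabla(\bar x*b)_j=-\sum_{i\le M}b_ix_{j-i}+b_M\bar x_{j-M-1}+\sum_{i>M}(\nabla b_i)\,\bar x_{j-i}.
\]
The first term is $o(y_j)$. Indeed, it is $O(\bar x_{j-M-1})$ if $s=1$, and it has only $M+1$ summands if $s=2,3$. In each case C$s$ implies $x_j=o(y_j)$, so $\bar x_{j-M-1}=\bar x_j+o(y_j)$. Also $\bar x_j\le(\bar x*y)_j/y_0\le Cy_j$. Using (\ref{eq:xy}) for the third term as well, we obtain
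\[
\limsup_{j\to\infty}\frac{|\nabla(\bar x*b)_j|}{y_j}\le Cb_M+C\sup_{i>M}\frac{|\nabla b_i|}{y_i},
\]
with $C$ independent of $M$. Letting $M\to\infty$ completes the induction.

\medskip\noindent{\it Step 2: $\nabla v'=o(y)$ for every $t$.}
The density of $B^{(e)}_i$ is at most $1/\beta_1$, so $P\{V\le t\mid J=n\}\le(t/\beta_1)^n/n!$. Conditioning on $J$ and on the number of batches in $(0,V]$, we find
\[
v'=\sum_{n,l\ge0}c_{n,l}\;\bar x^{*n}*x^{*l}*w,\qquad 0\le c_{n,l}\le\frac{(\lambda t)^{n+l}}{n!\,l!}.
\]
Since $x=\delta-\nabla\bar x$, the sequence $\bar x^{*n}*x^{*l}*w$ is a finite linear combination of right shifts of the sequences in Step~1. Hence $\nabla(\bar x^{*n}*x^{*l}*w)=o(y)$. By (\ref{eq:shift}) and (\ref{eq:xy}), its absolute value is at most $C^{n+l+1}y$. The claim follows by dominated convergence.

\medskip\noindent{\it Step 3: Poisson smoothing.}
Fix $h\ge1$ with $x_h>0$. Write $K^\circ=hN+Z$, where $N$ is the number of batches of size $h$ in $(0,V]$. Given $(V,Z)$, the rv $N$ is Poisson with mean $\Lambda=\lambda x_hV$. Let $p_n(\Lambda)=e^{-\Lambda}\Lambda^n/n!$. Fix $\varepsilon>0$, and let $t$ be so large that $t_0=\lambda x_ht\ge1$. Since $p_{n-1}(\Lambda)=(n/\Lambda)p_n(\Lambda)$,
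\begin{align}
v''_{j-h}-v''_j&=\sum_{n\ge0}E\left[\left(\frac n\Lambda-1\right)p_n(\Lambda)w_{j-hn-Z};\,\Lambda>t_0\right]\nonumber\\
&\le\varepsilon v_j+\sum_{n>t_0}n\,E\left[p_n(\Lambda)w_{j-hn-Z};\,\Lambda<\frac n{1+\varepsilon}\right].\label{eq:smooth}
\end{align}
If $\Lambda<n/(1+\varepsilon)$, then $p_n(\Lambda)\le e^{-\Lambda}(e\Lambda/n)^n\le e^{-cn}$ with $c=c(\varepsilon)>0$, and $\sum_{i\le n}p_i(\Lambda)\ge\varepsilon/(1+\varepsilon)$ by Markov's inequality. For $0\le i\le n$, (\ref{eq:shift}) gives
\[
E[p_i(\Lambda)w_{j-hn-Z}]\le v_{j-h(n-i)}\le v_j/u_{h(n-i)} .
\]
The last sum in (\ref{eq:smooth}) is therefore at most
\[
v_j\cdot\frac{1+\varepsilon}{\varepsilon}\sum_{n>t_0}ne^{-cn}\sum_{i=0}^n\frac1{u_{hi}} .
\]
The series converges by Lemma~\ref{le:growth}(i), so this is at most $\varepsilon v_j$ when $t$ is large.

Together with Step~2 and $y\asymp v$, this proves $\limsup v_{j-h}/v_j\le1+2\varepsilon$. Since $\varepsilon$ is arbitrary and $y_j\sim v_{j-1}$, we have $\limsup y_{j-h}/y_j\le1$. Lemma~\ref{le:ratio}, applied to the unit mass at $h$, completes the proof of Theorem~\ref{th:long}.

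\section{Key result -- large jumps of $D^{(0)}$ are negligible}\label{sec:5}

Without subexponentiality, $(u*y)_j/y_j$ may be unbounded. However, by (\ref{eq:nuu}) the jump rates of $D^{(0)}$ are of order $u_i/i$. We show that under Assumption~H the factor $1/i$ is enough.

\begin{theorem}[Key result]\label{th:key}
Under Assumption~H, each of the three sequences $y=y^{(s)}$ satisfies
\begin{equation}\label{eq:key}
\lim_{M\to\infty}\ \sup_{j\ge0}\ \frac1{y_j}\sum_{i>M}\frac{u_i}{i}\,y_{j-i}=0 .
\end{equation}
\end{theorem}

The expression in (\ref{eq:key}) is the expected sum of the reciprocals of the renewal epochs beyond $M$ in a conditioned renewal process. We prove that when there are $n$ renewals, a fixed fraction of the steps are, with high probability, much longer than $\log n$. By exchangeability these steps are spread evenly along the path, which offsets the factor $\log n$ coming from the harmonic series.

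\medskip
\begin{proof}
Assumption~H is used only through the inequality
\begin{equation}\label{eq:env}
y_{j-i}\le\exp(C_0i/\log i)\,y_j,\qquad i\ge2,\ j\ge0,
\end{equation}
which follows from (\ref{eq:shift}) and Lemma~\ref{le:growth}(ii).

Write $y=u*\tilde w$, where $\tilde w=(1-r)\,a*w\ge0$, and fix $j\ge0$. For a finite, possibly empty, string $(\xi_1,\ldots,\xi_n)$ of positive integers, put $S_l=\xi_1+\cdots+\xi_l$ and give the string the mass
\[
f_{\xi_1}\cdots f_{\xi_n}\,\tilde w_{j-S_n}/y_j .
\]
This defines a probability measure $P_j$, with expectation $E_j$, which is invariant under permutations of the string. Let $\tau$ be the length of the string. Cutting the string where its partial sum equals $i\ge1$ shows that $P_j\{i\in\{S_1,\ldots,S_\tau\}\}=u_iy_{j-i}/y_j$. Hence
\[
\frac1{y_j}\sum_{i>M}\frac{u_i}iy_{j-i}=E_j\Sigma_M,\qquad\mbox{where }\ \Sigma_M=\sum_{l=1}^\tau\frac{{\bf 1}\{S_l>M\}}{S_l}\le\frac\tau M .
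\]

Choose $r<r_1<r_2<1$, and then $\eta\in(0,1/2)$ so small that $q=r_2(r_2-r_1)^{-\eta}<1$. Let $R>0$ be arbitrary. In a string of length $n$, call a step \emph{long} if it exceeds $R\log n$. Let $F_n$ be the event that $\tau=n$ and fewer than $\eta n$ steps are long.

\medskip\noindent{\it Strings with few long steps.}
Let $f'$ and $f''$ be the restrictions of $f$ to $i\le R\log n$ and to $i>R\log n$. Since $(f'')^{*h}*\tilde w\le y$,
\[
P_j(F_n)=\sum_{h<\eta n}\binom nh\sum_i(f')^{*(n-h)}_i\,\frac{((f'')^{*h}*\tilde w)_{j-i}}{y_j}
\le\sum_{h<\eta n}\binom nh\sum_i(f')^{*(n-h)}_i\,\frac{y_{j-i}}{y_j}.
\]
For $n\ge4$, only indices $i\ge n/2\ge\sqrt n$ contribute. For these, (\ref{eq:env}) gives $y_{j-i}/y_j\le e^{2C_0i/\log n}$. Thus
\[
P_j(F_n)\le\sum_{h<\eta n}\binom nh\Big(\sum_{i\le R\log n}f_ie^{2C_0i/\log n}\Big)^{n-h}.
\]
The terms of the inner sum are bounded by $e^{2C_0R}f_i$, so that sum tends to $r$ as $n\to\infty$. Hence there is $n_0=n_0(R)\ge4$, independent of $j$, such that
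\begin{equation}\label{eq:bad}
P_j(F_n)\le\sum_{h<\eta n}\binom nhr_1^{n-h}\le(r_2-r_1)^{-\eta n}\sum_{h=0}^n\binom nhr_1^{n-h}(r_2-r_1)^h=q^n,\qquad n>n_0 .
\end{equation}

\medskip\noindent{\it Strings with many long steps.}
Condition on $\tau=n>n_0$ and on the number of long steps being $h\ge\eta n$, and write $P'$ and $E'$ for the conditional law and expectation. The positions of the long steps form a uniformly distributed $h$-element subset of $\{1,\ldots,n\}$. So the number $H_l$ of long steps among the first $l$ is hypergeometric. In particular $P'\{H_l=0\}\le(1-\eta)^l$ and, by Vandermonde's identity,
\[
E'\frac1{H_l+1}=\frac1{(h+1)\binom nl}\sum_{i\ge0}\binom{h+1}{i+1}\binom{n-h}{l-i}
\le\frac{n+1}{(h+1)(l+1)}\le\frac1{\eta(l+1)} .
\]
If $H_l\ge1$, then $S_l\ge H_lR\log n\ge\frac12(H_l+1)R\log n$. Therefore
\begin{equation}\label{eq:good}
E'\Sigma_M\le\sum_{l=1}^n\left[\frac{(1-\eta)^l}M+\frac2{\eta(l+1)R\log n}\right]\le\frac1{\eta M}+\frac4{\eta R}.
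\end{equation}

On $\{\tau\le n_0\}$ and on the events $F_n$ we use $\Sigma_M\le\tau/M$. With (\ref{eq:bad}) and (\ref{eq:good}), this gives
\[
\sup_{j\ge0}E_j\Sigma_M\le\frac1M\Big(n_0+\sum_{n\ge1}nq^n+\frac1\eta\Big)+\frac4{\eta R}.
\]
Let $M\to\infty$ and then $R\to\infty$, noting that $\eta$ does not depend on $R$.
\end{proof}

\section{Refined equivalence theorem}\label{sec:6}

We first give a criterion that requires nothing beyond stability.

\begin{theorem}\label{th:criterion}
For every stable $M^X/G/1$ retrial queue and each $s=1,2,3$, property {\rm E}$s$ holds iff at least one of $B$ and $X$ is heavy-tailed, {\rm C}$s$ holds, and
\begin{equation}\label{eq:tight}
\lim_{M\to\infty}\limsup_{j\to\infty}\frac1{y^{(s)}_j}\sum_{i>M}\frac{P\{L_\infty=i\}}{i}\,y^{(s)}_{j-i}=0 .
\end{equation}
In particular, if {\rm E}$s$ holds for one retrial rate, then it holds for all retrial rates.
\end{theorem}
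\begin{proof}
By Fact~C and Theorem~\ref{th:long}, we must show that $m*y\sim y$ iff $y$ is long-tailed and (\ref{eq:tight}) holds. By (\ref{eq:nuu}), we may replace $P\{L_\infty=i\}/i$ with $\nu_i$ in (\ref{eq:tight}).

Suppose that $m*y\sim y$. Then $y$ is long-tailed by Lemma~\ref{le:ratio}. Hence $\sum_{i>M}m_iy_{j-i}/y_j\to\bar m_M$ for each $M$. Since $m\ge\theta_1\nu$, (\ref{eq:tight}) follows.

Conversely, suppose that $y$ is long-tailed and (\ref{eq:tight}) holds. Then $\nu*y\sim|\nu|y$. As $y_j>0$ for $j\ge0$ and $y$ is constant on the negative integers, there is $\kappa<\infty$ with $\nu*y\le\kappa y$ on $\mathbb Z$. So $\nu^{*n}*y\le\kappa^ny$, and
\[
0\le(\nu^{*(n+1)}*y)_j-\sum_{i\le M}\nu_i(\nu^{*n}*y)_{j-i}\le\kappa^n\sum_{i>M}\nu_iy_{j-i}.
\]
Letting $j\to\infty$ and then $M\to\infty$, we obtain by induction that $\nu^{*n}*y\sim|\nu|^ny$ for all $n$. Now (\ref{eq:m}) and dominated convergence give $m*y\sim y$.

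None of the three conditions in the theorem depends on $\mu$, which proves the last assertion.
\end{proof}

\begin{theorem}[Main theorem -- equivalence and its refinement]\label{th:main}
Consider a stable $M^X/G/1$ retrial queue satisfying Assumption~H.
\begin{description}
\item[(i)] For each $s=1,2,3$, property {\rm E}$s$ holds iff {\rm C}$s$ holds.
\item[(ii)] If $X$ is light-tailed or long-tailed, then $P\{L_\mu>j\}\sim P\{L_\infty>j\}$, $P\{L_\mu=j\}\sim P\{L_\infty=j\}$, and
\[
P\{L_\mu>j\}-P\{L_\infty>j\}\sim\frac\lambda{\mu(1-\rho)}\sum_{i=1}^\infty\frac{(\ell*\bar x)_i}{i}\,P\{j-i<L_\infty\le j\}.
\]
\item[(iii)] Whether or not {\rm C1--C3} hold, there is $C$ such that $P\{L_\mu=j\}\le e^{C/\mu}P\{L_\infty=j\}$ for all $j\ge0$ and all $\mu>0$.
\end{description}
\end{theorem}
\begin{proof}
(i) Assumption~H implies that $B$ or $X$ is heavy-tailed, and it implies (\ref{eq:tight}) by Theorem~\ref{th:key}. Apply Theorem~\ref{th:criterion}.

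(ii) Condition C3 implies C1 by summation, and it implies C2 because $y^{(2)}\ge\bar\nu_0\ell$. If $X$ is light-tailed, C3 follows from Lemma~\ref{le:growth}(ii). If $X$ is long-tailed, then $x_j=o(\bar x_j)$, and $\bar x\le C\ell$ by Fact~A, so C3 holds again.

(iii) By (\ref{eq:nu}), (\ref{eq:nuu}), (\ref{eq:shift}) and (\ref{eq:key}), we have $\nu*\ell\le(C/\mu)\ell$ with $C$ independent of $\mu$. Then (\ref{eq:m}) gives $d*\ell\le e^{C/\mu}\ell$.
\end{proof}

\begin{remark}\rm
If $L_\infty$ is subexponential, then $y^{(1)}$ is long-tailed and $\ell*y^{(1)}=O(y^{(1)})$, which implies (\ref{eq:tight}). So Theorems~\ref{th:long} and~\ref{th:criterion} contain the equivalence theorems of \cite{SLL,Yam} and the $M^X/G/1$ case of \cite{Mas}.

For $s=1$, Assumption~H in Theorem~\ref{th:main}(i) can be weakened to $P\{L_\infty>j\}\ge\exp(-Cj/\log j)$ for large $j$. Indeed, $T_j=P\{K^\circ\ge j\}$ satisfies $T\asymp y^{(1)}$. Restarting the renewal process at its first epoch in $[i,\infty)$ gives $T_iT_{j-i}\le T_j$, and (\ref{eq:env}) follows.
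\end{remark}

\begin{remark}\rm
The following $M/G/1$ queue is covered by Theorem~\ref{th:main}(ii) but not by the earlier results. Let $t_1=1$ and $t_{n+1}=e^{t_n}$. Give half of the mass of $B$ to the distribution with tail $e^{-\sqrt t}$, and the other half to the points $t_n$, with weights proportional to $t_n^{-2}$. For $j=\lfloor3\lambda t_n/4\rfloor$ and large $n$, we have $\sum_{i>j}\bar a_i\ge c/t_n$, whereas $\sum_{i>2j}\bar a_i\le e^{-c\sqrt{t_n}}$. So the distribution $\bar a/\rho$ is not subexponential. A geometric sum is subexponential only if its summands are \cite{EGV}, so $L_\infty$ is not subexponential either.
\end{remark}

\begin{remark}\rm
The conditions on the batch size are not automatic. Let $B$ be bounded and let $P\{X=2^n\}$ be proportional to $8^{-n}$, $n\ge0$. Then Assumption~H holds and $\bar x\asymp\bar a\asymp\phi$, where $\phi_j=(1+j)^{-3}$ for $j\ge0$. Lemma~\ref{le:A}(iv) gives $\ell=O(\phi)$, and hence $\bar\nu=O(\phi)$ and $y^{(2)}=O(\phi)$. Also $y^{(1)}_j\ge c(1+j)^{-2}$. Thus E1 holds, whereas E2 and E3 fail.
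\end{remark}

\section{Explicit asymptotic formula for the difference}\label{sec:7}

We now evaluate $\Delta_j=P\{L_\mu>j\}-P\{L_\infty>j\}$ in terms of the input. The class $\mathcal S^*$ of strong subexponential distributions is defined in Appendix~\ref{app}.

\begin{theorem}\label{th:explicit}
For every stable $M^X/G/1$ retrial queue, $A\in\mathcal S^*$ iff
\begin{equation}\label{eq:W}
\Delta_j-P\{L_\infty\le j\}P\{D^{(0)}>j\}\sim\frac\psi{1-\rho}P\{A>j\}.
\end{equation}
In that case {\rm E1--E3} hold, and
\begin{equation}\label{eq:explicit}
\Delta_j\sim\frac\psi{1-\rho}P\{A>j\}+\frac\lambda{\mu(1-\rho)}\sum_{i>j}\frac1i\left(\frac{\chi_1}{1-\rho}P\{A>i\}+P\{X>i\}\right).
\end{equation}
\end{theorem}
\begin{proof}
The left side of (\ref{eq:W}) equals
\begin{equation}\label{eq:W2}
W_j=\sum_{i=1}^jd_iP\{j-i<L_\infty\le j\}=\sum_{n=0}^{j-1}\ell_{j-n}P\{n<D^{(0)}\le j\}.
\end{equation}

Suppose that $A\in\mathcal S^*$. We apply Lemma~\ref{le:A} with $\phi=\bar a$, and use the class $\mathcal F$ defined there. By (\ref{eq:k}) and (\ref{eq:ell}), we get the known relation $\ell_j\sim\bar a_j/(1-\rho)$ (compare \cite{AFK,KMT}). Thus $\ell\in\mathcal F$. By (\ref{eq:xa}), $x_j=O(\bar a_{j-1}-\bar a_j)=o(\bar a_j)$, so $\bar x\in\mathcal F$. Hence
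\begin{equation}\label{eq:jnu}
j\nu_j\sim\frac\lambda{\mu(1-\rho)}\left(\frac{\chi_1}{1-\rho}\bar a_j+\bar x_j\right),
\end{equation}
and the sequence $(j\nu_j)$ belongs to $\mathcal F$.

Since $\nu\le C\bar a$ and $\bar a*\bar a\le C\bar a$, (\ref{eq:m}) gives $d=O(\bar a)$. Differentiating (\ref{eq:CP}) gives $jd_j=\sum_ii\nu_id_{j-i}$. This identity first shows that $d_j=O(\bar a_j/j)$, so that $d\in\mathcal F$. It then shows, by Lemma~\ref{le:A}(iii), that
\begin{equation}\label{eq:dnu}
d_j\sim\nu_j .
\end{equation}

Split the first sum in (\ref{eq:W2}) into three parts. The part $i<M$ is asymptotic to $\ell_j\sum_{i<M}id_i$. Since $P\{j-i<L_\infty\le j\}\le Ci\,\bar a_{j-i}$ for $i\le j$, the part $M\le i\le j-M$ is at most $C\sum_{i=M}^{j-M}\bar a_i\bar a_{j-i}$. The part $i>j-M$ is $O(\bar a_j/j)$. Letting $j\to\infty$ and then $M\to\infty$, and using Lemma~\ref{le:A}(ii), we obtain (\ref{eq:W}).

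Formula (\ref{eq:explicit}) follows from (\ref{eq:W}), (\ref{eq:jnu}) and (\ref{eq:dnu}). Moreover, $A$ is heavy-tailed, C3 (and hence C1 and C2) holds, and $\ell*\ell\le C\ell$ implies (\ref{eq:tight}) for each $s$. So E1--E3 hold by Theorem~\ref{th:criterion}.

Conversely, assume (\ref{eq:W}). By Lemma~\ref{le:A}(i), (\ref{eq:k}) and Fatou's lemma, $\liminf k_j/\bar a_j\ge1/(1-\rho)$. Since $\ell_j=k_{j-1}$ for $j\ge2$ and $\bar a$ is nonincreasing, $\liminf\ell_{j-n}/\bar a_j\ge1/(1-\rho)$ for each $n\ge0$. Apply Fatou's lemma to the terms $n\ge1$ of the second sum in (\ref{eq:W2}). As $\sum_{n\ge0}P\{D^{(0)}>n\}=\psi$, relation (\ref{eq:W}) forces $\limsup\ell_j/\bar a_j\le1/(1-\rho)$. Hence $\limsup k_j/\bar a_j\le1/(1-\rho)$. Applying Fatou's lemma to the terms $n\ne2$ of (\ref{eq:k}), we get $\limsup\bar a^{*2}_j/\bar a_j\le2\rho$. With Lemma~\ref{le:A}(i), this means that $A\in\mathcal S^*$.
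\end{proof}

The setting of \cite{LMZ} is the following, where $L$ is slowly varying.
\begin{description}
\item[RV.] $P\{B>t\}\sim t^{-d_B}L(t)$ and $P\{X>j\}=(c_X+o(1))j^{-d_X}L(j)$, where $d_B,d_X>1$, $c_X\ge0$, and $c_X>0$ if $d_X\le d_B$.
\end{description}
Put $\alpha=\min(d_B,d_X)$, $c_1={\bf 1}\{d_B=\alpha\}$ and $c_2=c_X{\bf 1}\{d_X=\alpha\}$. It is shown in Section~4 of \cite{LMZ} that RV implies
\begin{equation}\label{eq:RVA}
P\{A>j\}\sim c_Aj^{-\alpha}L(j),\qquad c_A=(\lambda\chi_1)^\alpha c_1+\lambda\beta_1c_2 .
\end{equation}
In particular $A\in\mathcal S^*$. Formula (\ref{eq:explicit}) and Karamata's theorem give (\ref{eq:LMZ}), with the constant found in \cite{LMZ} and with no monotonicity assumption.

\begin{corollary}
Under Assumption~RV,
\[
\Delta_j\sim\left[\frac{\psi c_A}{1-\rho}+\frac{(\lambda\chi_1)^{\alpha+1}c_1+\lambda c_2}{\alpha\mu(1-\rho)^2}\right]j^{-\alpha}L(j).
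\]
\end{corollary}

The next corollary includes service times with tails lighter than $e^{-\sqrt t}$, for which $P\{A>j\}$ need not be asymptotic to $P\{\lambda\chi_1B>j\}$; see Asmussen, Kl\"uppelberg and Sigman~\cite{AKS}. Closure results of the same kind for the subexponential class are given by Schmidli~\cite{Sch}.

\begin{corollary}
If $B\in\mathcal S^*$ and $X$ is light-tailed, then $A\in\mathcal S^*$, so that (\ref{eq:explicit}) holds. Suppose in addition that $P\{B>\theta t\}=o(P\{B>t\})$ as $t\to\infty$ for every $\theta>1$, as is the case for lognormal distributions and for Weibull distributions with shape in $(0,1)$. Then
\[
\Delta_j\sim\frac\psi{1-\rho}P\{A>j\}\sim\psi P\{L_\infty=j\}.
\]
\end{corollary}
\begin{proof}
Write $\bar B(t)=P\{B>t\}$ and $\sigma=\lambda\chi_1$. Since $B$ is long-tailed, $\bar B(t)=e^{-o(t)}$. For $0<\varepsilon<1$ and large $j$, the law of large numbers and a Chernoff bound for $Y$ give
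\begin{equation}\label{eq:sandwich}
\tfrac12\bar B((1+\varepsilon)j/\sigma)\le\bar a_j\le\bar B((1-\varepsilon)j/\sigma)+e^{-cj}\le2\bar B((1-\varepsilon)j/\sigma).
\end{equation}
Let $\zeta_j=\inf\{t:Y(t)>j\}$, so that $\bar a_j=E\bar B(\zeta_j)$. For fixed $t$, the probability $P\{\zeta_j\le t\}$ decays geometrically, so it is $o(\bar a_j)$ by (\ref{eq:sandwich}). Hence, for every bounded measurable $G\ge0$,
\begin{equation}\label{eq:transfer}
G(t)\sim c\bar B(t)\ \mbox{ as }t\to\infty\qquad\mbox{implies}\qquad EG(\zeta_j)\sim c\bar a_j .
\end{equation}
The time $\zeta_{j+1}$ is no later than the first arrival after $\zeta_j$. So $\bar a_{j+1}\ge EG(\zeta_j)$ with $G(t)=\int_0^\infty\bar B(t+t')\lambda e^{-\lambda t'}dt'\sim\bar B(t)$. By (\ref{eq:transfer}), $\bar a$ is long-tailed.

Differentiating $\sum_{j\ge0}P\{\zeta_j\le t\}z^j=(1-e^{-\lambda t(1-X(z))})/(1-z)$ in $t$ gives, for bounded $G\ge0$ and $0<z<1$,
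\[
\sum_{j\ge0}EG(\zeta_j)z^j=\lambda\bar x(z)\int_0^\infty e^{-\lambda t(1-X(z))}G(t)\,dt .
\]
Apply this to $\bar B$ and to $G(t)=\int_0^t\bar B(t-t')\bar B(t')\,dt'\sim2\beta_1\bar B(t)$. We obtain $\bar a*\bar a=\lambda\,\bar x*g$, where $g_j=EG(\zeta_j)\sim2\beta_1\bar a_j$ by (\ref{eq:transfer}). Since $g$ is long-tailed and $\bar x$ decays geometrically, dominated convergence gives $\bar x*g\sim\chi_1g$. Thus $\bar a*\bar a\sim2\rho\bar a$, that is, $A\in\mathcal S^*$.

Under the additional assumption, (\ref{eq:sandwich}) gives $\bar a_{\lfloor\theta j\rfloor}=o(\bar a_j)$ for all $\theta>1$. Summing over dyadic blocks shows that $\sum_{i>j}\bar a_i/i=O(\bar a_j)$. Splitting this sum at $\lfloor\theta j\rfloor$ then bounds it by $(\log\theta+o(1))\bar a_j$. Since $\theta>1$ is arbitrary and $\bar x\le C\bar a$, the sum in (\ref{eq:explicit}) is $o(\bar a_j)$.
\end{proof}

\section{Discussions on the key conditions}\label{sec:8}

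\subsection{Sharpness of Assumption H}

For single arrivals, C1--C3 are trivially true. The next theorem shows that even then the constant in Assumption~H cannot be replaced by any function tending to infinity.

\begin{theorem}\label{th:sharp}
Let $\omega(t)\to\infty$ as $t\to\infty$. There is a mixture $B$ of exponential distributions, with finite mean, such that
\[
P\{B>t\}\ge\exp(-\omega(t)\,t/\log t)\quad\mbox{for all large }t,
\]
and with the following property. For $X\equiv1$, every $0<\lambda<1/\beta_1$, every $\mu>0$ and each $s=1,2,3$, the ratio of the left side of {\rm E}$s$ to its right side is unbounded.
\end{theorem}
\begin{proof}
{\it The distribution.}
Choose a nondecreasing sequence $1\le\gamma_n\to\infty$ such that, for large $n$, $4\gamma_{n+1}\le\omega(t)$ whenever $t\ge\exp(2^n)$. Put $t_n=\exp(2^n\gamma_n)$, so that $t_{n+1}\ge t_n^2$. Choose an infinite set $I$ of positive integers so sparse that $\sum_{h\in I,\,h>n}\gamma_h^{-1/2}\le e^{-t_n}$ for all $n\in I$. Define
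\[
\pi_n=\begin{cases}2^{-n}\gamma_n^{-1/2},&n\in I,\\ 2^{-n}e^{-\sqrt{t_n}},&n\notin I,\end{cases}
\qquad P\{B>t\}=c_B\sum_{n\ge1}\pi_n\exp(-2^{-n}t),
\]
where $c_B=1/\sum_n\pi_n\ge1$. Then
\begin{equation}\label{eq:rest}
\sum_{h>n}2^h\pi_h\le Ce^{-t_n},\qquad n\in I,
\end{equation}
and in particular $\beta_1<\infty$. For all large $n$ we have $\pi_n\ge2^{-n}e^{-\sqrt{t_n}}\ge\exp(-2^{-n}t_n)$. So, for $t_n\le t\le t_{n+1}$,
\[
-\log P\{B>t\}\le2^{1-n}t=\frac{4\gamma_{n+1}t}{\log t_{n+1}}\le\frac{\omega(t)\,t}{\log t}.
\]

\noindent{\it The renewal sequence.}
For this model, $f_i=\sum_{h\ge1}b_hq_h^i$ for $i\ge1$, where $q_h=\lambda/(\lambda+2^{-h})$ and $b_h=c_B\pi_hq_h/a_0\asymp\pi_h$. Let $n\in I$ be large and $j=\lfloor t_n\rfloor$. The constants below do not depend on $n$. Put $f'_i=\sum_{h\le n}b_hq_h^i$ for $i\ge1$, and $U=\sum_{h\ge0}(f')^{*h}\le u$. By (\ref{eq:rest}),
\[
|u|-|U|\le\frac{r-|f'|}{(1-r)^2}\le Ce^{-t_n}.
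\]
On the other hand, $U_l\ge b_nq_n^l\ge e^{-t_n/2}$ for $0\le l\le j+1$. Hence
\begin{equation}\label{eq:uU}
u_l\le2U_l\quad(l\le j),\qquad\sum_{l>j}u_l\le2\sum_{l>j}U_l .
\end{equation}
Since $q_h$ increases with $h$, we have $f'_{i+i'}\le q_n^if'_{i'}\le f'_if'_{i'}/b_n$ for $i,i'\ge1$. A renewal path from $0$ to $l$ either visits $i$ or jumps over it. So, for $1\le i\le l$,
\[
U_l=U_iU_{l-i}+\sum_{0\le i_1<i<i_2\le l}U_{i_1}f'_{i_2-i_1}U_{l-i_2}\le(1+1/b_n)\,U_iU_{l-i}.
\]
Using (\ref{eq:nuu}) and $b_n\log j\ge c\sqrt{\gamma_n}$, we conclude that
\begin{equation}\label{eq:big}
(\nu*\ell)_l\ge c\sum_{i=1}^l\frac{U_iU_{l-i}}i\ge c\,b_nU_l\log l\ge c\sqrt{\gamma_n}\,U_l,\qquad l\ge\sqrt j .
\end{equation}

\noindent{\it The three ratios.}
By Fact~C and $m\ge\theta_1\nu$, it suffices to prove that
\begin{equation}\label{eq:goal}
(\nu*y^{(s)})_j\ge c\sqrt{\gamma_n}\,y^{(s)}_j,\qquad s=1,2,3 .
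\end{equation}
For $s=3$, take $l=j$ in (\ref{eq:big}) and use (\ref{eq:uU}). For $s=1$, sum (\ref{eq:big}) over $l>j$ and use (\ref{eq:uU}).

It follows that $y^{(2)}_j=(\nu*y^{(1)})_j-|\nu|y^{(1)}_j\ge y^{(1)}_j$ for large $n$. For $0\le l<\sqrt j$, (\ref{eq:nuu}) and (\ref{eq:shift}) give $\ell_l\bar\nu_{j-l}\le Cu_ly^{(1)}_{j-l}/j\le Cy^{(1)}_j/j$. So the terms with $l\ge\sqrt j$ make up at least half of $y^{(2)}_j=\sum_{l\le j}\ell_l\bar\nu_{j-l}$. Since $(\nu*y^{(2)})_j=\sum_{l\le j}(\nu*\ell)_l\bar\nu_{j-l}$, (\ref{eq:uU}) and (\ref{eq:big}) give (\ref{eq:goal}) for $s=2$.
\end{proof}

\subsection{The ultimately decreasing condition}

We have not needed the monotonicity of $P\{L_\infty=j\}$. It is, however, true throughout the setting of \cite{LMZ}, even when the batch size distribution has large gaps in its support.

\begin{theorem}\label{th:mono}
If $P\{A>j\}$ is regularly varying with index $-\alpha<-1$, in particular under Assumption~RV, then $P\{L_\infty=j\}$ is ultimately strictly decreasing.
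\end{theorem}
\begin{proof}
By (\ref{eq:k}) and (\ref{eq:ell}), it suffices to show that $u_{j-1}>u_j$ for large $j$. The sequence $f$ is regularly varying with index $-\alpha$, and $(u*u)_j=O(f_j)$ by Lemma~\ref{le:A}.

Fix $0<p<\min(1,\alpha-1)$, put $\gamma=2\alpha+1$, and fix $0<\eta<p/\gamma$, so that $\eta<1/3$. Let $h=\lfloor\eta j\rfloor$, and let $f'$ and $f''$ be the restrictions of $f$ to $i\le h$ and to $i>h$. Put $U=\sum_{n\ge0}(f')^{*n}$ and $b=U*u$. Then $u=U+f''*b$ and $u\le b\le u*u$. Hence
\begin{equation}\label{eq:diff}
u_{j-1}-u_j\ge-U_j-f_{h+1}b_{j-h-1}+\sum_{i=h+2}^j(f_{i-1}-f_i)b_{j-i}.
\end{equation}

Let $\theta=\gamma(\log j)/j$. Since $e^t-1\le t^pe^t$ for $t\ge0$,
\[
f'(e^\theta)\le r+\theta^pj^{\gamma\eta}\sum_{i\ge1}i^pf_i=r+o(1).
\]
So $U_j\le e^{-\theta j}/(1-f'(e^\theta))=O(j^{-\gamma})=o(f_j^2)$. Next, by regular variation, $f_{h+1}b_{j-h-1}\le C_1f_j^2$ for large $j$, with a constant $C_1$.

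All terms of the sum in (\ref{eq:diff}) are nonnegative. Let $0<\varepsilon<1/2$ and $n=\lfloor\varepsilon j\rfloor$, and keep only the terms with $i>j-n$. For these, $b_{j-i}\ge u_{j-i}\ge f_n$. The sum is therefore at least
\[
(f_{j-n}-f_j)f_n\sim\big((1-\varepsilon)^{-\alpha}-1\big)\varepsilon^{-\alpha}f_j^2\ge\alpha\varepsilon^{1-\alpha}f_j^2 .
\]
Since $\alpha>1$ and $C_1$ does not depend on $\varepsilon$, we can choose $\varepsilon$ with $\alpha\varepsilon^{1-\alpha}>C_1$. The right side of (\ref{eq:diff}) is then positive for large $j$.
\end{proof}

\appendix

\section{Concepts and results on subexponential sequences}\label{app}

\begin{definition}[Kl\"uppelberg~\cite{Klu}]
An unbounded nonnegative rv $T$ with finite mean belongs to $\mathcal S^*$ if $\int_0^tP\{T>t-t'\}P\{T>t'\}\,dt'\sim2E(T)P\{T>t\}$ as $t\to\infty$. For the integer-valued rv $A$ we use the equivalent form $\bar a*\bar a\sim2\rho\bar a$.
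\end{definition}

Members of $\mathcal S^*$ are long-tailed. The class contains the distributions with regularly varying tails of index less than $-1$, the lognormal distributions, and the Weibull distributions with shape in $(0,1)$; see \cite{FKZ,Klu}. The next lemma is a variant of standard results of Chover, Ney and Wainger~\cite{CNW} and Asmussen, Foss and Korshunov~\cite{AFK}. We include a proof because we do not assume that $b_j/\phi_j$ converges.

\begin{lemma}\label{le:A}
Let $(\phi_j)_{j\ge0}$ be positive, nonincreasing and summable.
\begin{description}
\item[(i)] $\liminf_{j\to\infty}\phi^{*n}_j/\phi_j\ge n|\phi|^{n-1}$ for all $n\ge1$.
\end{description}
Suppose also that $\phi*\phi\sim2|\phi|\phi$. Let $\mathcal F$ be the class of nonnegative sequences $(b_j)_{j\ge0}$ with $b=O(\phi)$ and $\nabla b=o(\phi)$.
\begin{description}
\item[(ii)] $\phi$ is long-tailed, and $\lim_{M\to\infty}\limsup_{j\to\infty}\phi_j^{-1}\sum_{i=M}^{j-M}\phi_i\phi_{j-i}=0$.
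\item[(iii)] If $b,b'\in\mathcal F$, then $b*b'=|b|b'+|b'|b+o(\phi)$, and hence $b*b'\in\mathcal F$.
\item[(iv)] Let $(b_j)_{j\ge0}$ be nonnegative with $b=O(\phi)$ and $|b|<1$, and let $U=\sum_{n\ge0}b^{*n}$. Then $U=O(\phi)$. If $b\in\mathcal F$, then $U=(1-|b|)^{-2}b+o(\phi)$.
\end{description}
\end{lemma}
\begin{proof}
(i) In the sum defining $\phi^{*n}_j$, keep only the terms in which one index exceeds $j/2$, and bound the corresponding factor from below by $\phi_j$.

(ii) For $j\ge2M$,
\[
(\phi*\phi)_j-2\phi_j\sum_{i<M}\phi_i=2\sum_{i<M}\phi_i(\phi_{j-i}-\phi_j)+\sum_{i=M}^{j-M}\phi_i\phi_{j-i}.
\]
All terms on the right are nonnegative. The left side divided by $\phi_j$ tends to $2\sum_{i\ge M}\phi_i$, which is small for large $M$.

(iii) Split $(b*b')_j$ into the ranges $i<M$, $M\le i\le j-M$ and $i>j-M$. Use (ii) for the middle range. For the other two, use $b_{j-i}=b_j+o(\phi_j)$ and $b'_{j-i}=b'_j+o(\phi_j)$ for fixed $i$.

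(iv) By (ii), there are $M\ge1$ and $\theta<1$ such that $\sum_{i=M}^j\phi_ib_{j-i}\le\theta\phi_j$ for large $j$. From $U=\delta+b*U$ we get $U_j/\phi_j\le C+\theta\max_{0\le i\le j}U_i/\phi_i$ for large $j$. So $U=O(\phi)$. Applying this to $(1+\varepsilon)b$ with a small $\varepsilon>0$ gives $b^{*n}\le C(1+\varepsilon)^{-n}\phi$ for all $n$. If $b\in\mathcal F$, then (iii) gives $b^{*n}=n|b|^{n-1}b+o(\phi)$, and dominated convergence completes the proof.
\end{proof}

\end{document}
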